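\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\caconv}{\overline{\operatorname{aconv}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[SCD sets over a parabola]{Slicely countably determined sets over a parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets, P\'erez and Werner proved that every Banach space with the Daugavet property contains slicely countably determined (SCD) sets whose intersection, union or Minkowski sum is not SCD, that in a separable space these sets can be unit balls of equivalent norms, and that an almost SCD set can fail to be SCD. We give a short, elementary proof of these results. One pair of balls serves for all three operations. It is obtained by spreading a dense sequence of a non-SCD ball along an arc of a parabola. The construction works in every separable space that is not SCD.
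\end{abstract}

\maketitle

\section{Introduction}

Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska \cite{AKMMS} introduced slicely countably determined sets as a tool for studying the Daugavet equation and spaces of numerical index one; see \cite[Chapter~10]{KMRZW} for a recent account. This note concerns the behaviour of these sets under the elementary set operations.

We begin with the definitions. A \emph{slice} of a subset $C$ of a real Banach space $X$ is a non-empty set of the form $\{z\in C\colon f(z)>\alpha\}$, where $f\in X^*$ and $\alpha\in\R$.

\begin{Defi}[\cite{AKMMS,KPW}]
A non-empty bounded set $C\subset X$ is \emph{slicely countably determined} (SCD) if it has a countable family of slices such that $C\subset\cconv(D)$ for every set $D$ meeting all of them. It is \emph{almost SCD} (aSCD) if the same holds with the closed absolutely convex hull $\caconv(D)$ in place of $\cconv(D)$.
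\end{Defi}

By the Hahn--Banach extension theorem, neither property changes when $X$ is replaced by a closed subspace containing $C$. The separation theorem gives the following standard test (cf.\ \cite[Proposition~2.2]{AKMMS}).

\begin{Lemm}\label{lem:test}
A non-empty bounded set $C\subset X$ fails to be SCD if and only if, for every countable family of slices of $C$, there are $f\in X^*$ and $\delta>0$ such that each slice of the family contains a point $z$ with $f(z)\le\sup f(C)-\delta$.
\end{Lemm}

\begin{proof}
We have $C\not\subset\cconv(D)$ exactly when there are $f\in X^*$ and $\delta>0$ with $f\le\sup f(C)-\delta$ on $D$. Apply this to the sets $D$ meeting all slices of the family.
\end{proof}

A space $X\ne\{0\}$ has the \emph{Daugavet property} if $\|I+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$. Such a space is infinite-dimensional. The next three facts supply a non-SCD set to start from, as they do in \cite{KPW}, and we need nothing else about the Daugavet property.

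\begin{Prop}\label{prop:daug}
Let $X$ have the Daugavet property.
\begin{enumerate}
\item[(i)] Some separable closed subspace of $X$ has the Daugavet property \cite[Theorem~4.5]{KSW}.
\item[(ii)] Every closed subspace of codimension one in $X$ has the Daugavet property \cite[Theorem~2.14]{KSSW}.
\item[(iii)] If $X$ is separable, its closed unit ball $B_X$ is not SCD \cite[Example~2.13]{AKMMS}.
\end{enumerate}
\end{Prop}

Kadets, P\'erez and Werner \cite{KPW} found, in each space with the Daugavet property, pairs of closed convex SCD sets whose intersection, sum or union is not SCD (Theorems~2.2, 2.7 and~2.9 there). They then made the sets symmetric, and in the separable case unit balls of equivalent norms (Theorems~3.4, 3.6 and~3.8). They also answered \cite[Question~7.5]{AKMMS} by producing a closed convex aSCD set that is not SCD (Theorem~4.3). Their proof is the only one we know of. It starts from a one-parameter family of locally uniformly rotund renormings, and the resulting set is shown to be SCD by way of small weakly open subsets and Bourgain's lemma. Each operation is then symmetrized separately, the intersection by a delicate argument involving the Bishop--Phelps theorem.

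We prove all seven theorems from Proposition~\ref{prop:daug} and the Hahn--Banach theorem alone. Our sets are symmetric from the outset, and the same two sets work for the three operations. Their small slices come from the tangent lines of a parabola. Their intersection and the convex hull of their union are cylinders over a square and a rectangle, so no further analysis of these sets is needed.

Several ideas are borrowed. Placing a non-SCD ball in the boundary of an SCD set is the strategy of \cite{KPW}. A dense sequence with an extra coordinate accumulating at both ends of a segment appears in \cite[Proposition~2.6]{KPW}, as an example of a set that is \emph{not} SCD; we bend that segment into a parabola. Auxiliary coordinates, infinitely many of them, also occur in the examples on sums of sets in \cite{Sch,KS}. Lemma~\ref{lem:translates} is a variant of \cite[Theorem~2.5]{KPW}, and the passage from small slices to the SCD property is the argument of \cite[Proposition~2.8]{AKMMS}.

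Section~\ref{sec:examples} contains the construction and the examples for the three operations, and Section~\ref{sec:ascd} the aSCD example. In Section~\ref{sec:general} we weaken the hypothesis on the space, and in Section~\ref{sec:open} we comment on two problems from \cite{KPW}. As in that paper, the scalars are real.

\section{The examples}\label{sec:examples}

\subsection{A symmetric SCD body}

Let $X$ have the Daugavet property. By Proposition~\ref{prop:daug}(i) we may assume that $X$ is separable. Take a closed subspace $E$ of codimension two, identify a complement of $E$ with $\R^2$, and put $K=B_E$. By Proposition~\ref{prop:daug}(ii), applied twice, and (iii), we are in the following situation.
\begin{enumerate}
\item[(H)] The space $X=E\oplus\R^2$ is separable, and $K$ is a closed convex bounded symmetric neighbourhood of $0$ in $E$ which is not SCD.
\end{enumerate}
From now on only (H) is used. We write the elements of $X$ as $x+(s,t)$ with $x\in E$.

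Consider the parabolic arc
\[
\gamma(\tau)=(1+4\tau,\;1-2\tau^2),\qquad 0\le\tau\le1,
\]
which joins $a=(1,1)$ to $b=(5,-1)$. Let $Q=[-1,1]^2$, and let
\[
R=\{(s,t)\colon |s+t|\le4,\ |s-t|\le6\}
\]
be the rectangle with vertex set $V=\{\pm(5,-1),\pm(-1,5)\}$; see Figure~\ref{fig}.

Choose $(x_n)_{n\in\Z}$ in $K$ so that each point of some countable dense subset of $K$ equals $x_n$ for infinitely many positive and infinitely many negative $n$. Put $\tau_n=2^n/(1+2^n)$ and
\[
u_n=x_n+\gamma(\tau_n),\qquad U=\{\pm u_n\colon n\in\Z\},\qquad B=\cconv(U).
\]
Since $\gamma(\tau_n)$ tends to $a$ as $n\to-\infty$ and to $b$ as $n\to+\infty$, we have
\begin{equation}\label{eq:ends}
K+\{a,b\}\subset\overline{\{u_n\colon n\in\Z\}}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\fill[gray!25] (-1,-1) rectangle (1,1);
\draw[dashed] (5,-1)--(-1,5)--(-5,1)--(1,-5)--cycle;
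\draw[very thick] (-5,1)--(1,1) parabola (5,-1)--(-1,-1) parabola (-5,1);
\draw (1,-5)--(1,1)
 -- plot[domain=0:1,variable=\z] ({1-2*\z*\z},{1+4*\z})
 -- (-1,-1)
 -- plot[domain=0:1,variable=\z] ({-1+2*\z*\z},{-1-4*\z});
\fill (1,1) circle (4pt) node[above right] {$a$};
\fill (5,-1) circle (4pt) node[right] {$b$};
\node at (0,0) {$Q$};
\node at (2.8,0) {$\gamma$};
\node at (-3.8,3.4) {$R$};
\end{tikzpicture}
\caption{The convex hull of $\pm\gamma$ (thick) and its mirror image in the diagonal (thin).}\label{fig}
\end{figure}

\begin{Prop}\label{prop:body}
The set $B$ has the following properties.
\begin{enumerate}
\item[(a)] $K+(Q\cup\{\pm b\})\subset B\subset K+\{(s,t)\in R\colon |t|\le1\}$. In particular, $B$ is the unit ball of an equivalent norm on $X$.
\item[(b)] Every subset $C$ of $B$ has a countable family of slices such that $U\cap C\subset\overline D$ for every set $D$ meeting all of them. In particular, $B$ and $\cconv\{u_n\colon n\in\Z\}$ are SCD.
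\end{enumerate}
\end{Prop}

\begin{proof}
(a) By \eqref{eq:ends}, $B$ contains $K+\conv\{\pm a,\pm b\}$. The parallelogram $\conv\{\pm a,\pm b\}$ contains $Q$, because $(1,-1)$ lies between $-a$ and $b$. For the second inclusion, note that $(s,t)=\gamma(\tau)$ satisfies
\[
|t|\le1,\qquad s+t=4-2(1-\tau)^2\in[2,4],\qquad s-t=4\tau+2\tau^2\in[0,6].
\]

(b) Fix $n$ and define $g\in X^*$ by $g(x+(s,t))=\tau_ns+t$. For all $m\in\Z$,
\[
g(u_m)=1+\tau_n+2\tau_n^2-2(\tau_m-\tau_n)^2,\qquad g(-u_m)\le1.
\]
As $\tau_n$ is positive and isolated among the $\tau_m$, there is $d>0$ such that
\begin{equation}\label{eq:gap}
g(z)\le g(u_n)-d\qquad\text{for all }z\in U\setminus\{u_n\}.
\end{equation}
With $M=\diam(U)/d$, every $z\in U$ therefore satisfies
\[
\|z-u_n\|\le M\bigl(g(u_n)-g(z)\bigr).
\]
This inequality defines a closed convex set, so it holds for all $z\in B$. Hence the slice $\{z\in B\colon g(z)>g(u_n)-\eps\}$ contains $u_n$ and lies within distance $M\eps$ of it.

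By symmetry, every $u\in U$ thus belongs to slices $S_{u,k}$ of $B$ with $\diam S_{u,k}\to0$ as $k\to\infty$. The slices $S_{u,k}\cap C$ of $C$, where $u\in U\cap C$ and $k=1,2,\dots$, form the required family.
\end{proof}

\subsection{Intersection, union and sum}

One observation shows that none of the resulting sets is SCD.

\begin{Lemm}\label{lem:translates}
Let $L,C\subset X$ be non-empty and bounded, with $L$ not SCD. If every slice of $C$ meets a translate of $L$ that is contained in $C$, then $C$ is not SCD. This applies in particular if $L+W\subset C\subset\cconv(L+W)$ for some set $W$.
\end{Lemm}

\begin{proof}
Given slices $S_n$ of $C$, choose translates $L+w_n\subset C$ meeting $S_n$. The sets $L\cap(S_n-w_n)$ are slices of $L$. By Lemma~\ref{lem:test} there are $f\in X^*$, $\delta>0$ and $y_n\in L\cap(S_n-w_n)$ with $f(y_n)\le\sup f(L)-\delta$. Then $y_n+w_n\in S_n$ and
\[
f(y_n+w_n)\le\sup f(L+w_n)-\delta\le\sup f(C)-\delta,
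\]
so $C$ is not SCD. The last assertion holds because an open half-space that meets $\cconv(L+W)$ also meets $L+W$.
\end{proof}

\begin{Theo}\label{thm:main}
Let $X$ have the Daugavet property. Then $X$ contains closed convex bounded symmetric SCD sets $B_1$ and $B_2$ such that none of the sets
\[
B_1\cap B_2,\qquad B_1\cup B_2,\qquad B_1+B_2
\]
is SCD. If $X$ is separable, $B_1$ and $B_2$ can be taken to be unit balls of equivalent norms.
\end{Theo}

\begin{proof}
Let $J$ be the isomorphism $x+(s,t)\mapsto x+(t,s)$ of $X$, and put $B_1=B$ and $B_2=J(B)$. By Proposition~\ref{prop:body}, both sets are SCD and are unit balls of equivalent norms. Note that $J$ preserves $Q$ and $R$, and that $V=\{\pm b,\pm Jb\}$.

\emph{Intersection.} Both sets contain $K+Q$ and lie in $K+R$. Moreover $|t|\le1$ on $B_1$ and $|s|\le1$ on $B_2$. Hence $B_1\cap B_2=K+Q$, and Lemma~\ref{lem:translates} applies.

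\emph{Union.} Each of the four sets $K+v$, $v\in V$, is contained in $B_1$ or in $B_2$. Thus
\[
K+V\subset B_1\cup B_2\subset K+R=\conv(K+V),
\]
and Lemma~\ref{lem:translates} applies again.

\emph{Sum.} Let $S=\{z\in B_1+B_2\colon f(z)>\alpha\}$ be a slice, and pick $z_i\in B_i$ with $z_1+z_2\in S$. Let $v\in V$ be a vertex at which $f$ attains its maximum over $R$. Suppose that $K+v\subset B_1$; the case $K+v\subset B_2$ is symmetric. Write $z_1=y+p$ with $y\in K$ and $p\in R$. Then
\[
f(y+v+z_2)\ge f(z_1+z_2)>\alpha,
\]
so $S$ meets the translate $K+(v+z_2)\subset B_1+B_2$. Lemma~\ref{lem:translates} finishes the proof.
\end{proof}

The same proof shows that $\cconv(B_1\cup B_2)=K+R$ and $\overline{B_1+B_2}$ are not SCD, since a slice of the latter set meets $B_1+B_2$.

The union in \cite[Theorem~2.9]{KPW} has the special form $A\cup(-A)$. To obtain this form, we use a single arc.

\begin{Theo}\label{thm:opposite}
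Let $X$ have the Daugavet property. Then $A\cup(-A)$ fails to be SCD for some closed convex bounded SCD set $A\subset X$.
\end{Theo}

\begin{proof}
Put $c=(3,1)$ and $A=\cconv\{u_n\colon n\in\Z\}-c$. This set is SCD by Proposition~\ref{prop:body}(b). Let $W=\{\pm(a-c),\pm(b-c)\}$. Then
\[
\gamma(\tau)-c=(1-\tau)^2(a-c)+\tau^2(b-c)\in\conv W.
\]
Together with \eqref{eq:ends} this gives $K+W\subset A\cup(-A)\subset K+\conv W$, and Lemma~\ref{lem:translates} applies.
\end{proof}

\section{An aSCD set that is not SCD}\label{sec:ascd}

As in \cite[Theorem~4.3]{KPW}, we attach to an SCD set a protruding copy of $K$, which can be recovered by absolutely convex combinations but not by convex ones.

\begin{Theo}\label{thm:ascd}
Let $X$ have the Daugavet property. Then some closed convex bounded subset of $X$ is aSCD without being SCD.
\end{Theo}

\begin{proof}
Let $C=\cconv(K\cup\{u_m\colon m\in\Z\})$. By Proposition~\ref{prop:body}(a), $C\subset B$. If $D$ meets all the slices of $C$ given by Proposition~\ref{prop:body}(b), then $\overline D$ contains every $u_m$, whence $\caconv(D)\supset B\supset C$. So $C$ is aSCD.

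Now take any countable family of slices of $C$. Each of them meets $K$ or contains some $u_m$. Those that meet $K$ cut slices from $K$. By Lemma~\ref{lem:test} there are $f\in E^*$ and $\delta>0$ such that each of these contains a point $y\in K$ with $f(y)\le\sup f(K)-\delta$. Extend $f$ to $X$ by
\[
f(x+(s,t))=f(x)-\delta s.
\]
Since $s\ge1$ on $\gamma$, we also have $f(u_m)\le\sup f(K)-\delta$ for all $m$. Thus every slice of the family contains a point at which $f\le\sup f(K)-\delta\le\sup f(C)-\delta$. By Lemma~\ref{lem:test}, $C$ is not SCD.
\end{proof}

\section{Spaces without the Daugavet property}\label{sec:general}

The proof of the results of \cite{KPW} announced in the introduction is now complete, and what follows is supplementary. A separable Banach space is an \emph{SCD space} if all its non-empty bounded convex subsets are SCD. L\~oo and Perreau \cite{LP} recently showed that the binary tree space is not an SCD space, although it contains no isomorphic copy of a space with the Daugavet property. Our examples exist there too.

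\begin{Theo}
The conclusions of Theorems~\ref{thm:main}, \ref{thm:opposite} and~\ref{thm:ascd} hold in every separable Banach space $X$ that is not an SCD space.
\end{Theo}

\begin{proof}
It suffices to arrange (H). Finite-dimensional spaces are SCD spaces, and so is the direct sum of two SCD spaces \cite[Examples~3.2 and Corollary~3.9]{AKMMS}. Hence we can write $X=E\oplus\R^2$, and $E$ contains a bounded convex set $L$ that is not SCD. The set $K=\overline{L-L+B_E}$ is a closed convex bounded symmetric neighbourhood of $0$ in $E$. It is not SCD by Lemma~\ref{lem:translates} with $W=B_E-L$.
\end{proof}

\section{Open problems}\label{sec:open}

A set is \emph{hereditarily SCD} if all its non-empty subsets are SCD. Problems~(2) and~(5) of \cite[Section~5]{KPW} ask whether the sum and the union of two such sets have to be SCD.

For arbitrary bounded sets, neither has to be. By \eqref{eq:gap}, each singleton in the countable set $U$ is a slice of $U$, so $U$ and $J(U)$ are hereditarily SCD. The closed convex hulls of $U+J(U)$ and $U\cup J(U)$ are $\overline{B_1+B_2}$ and $K+R$, which are not SCD. Since the closed convex hull of an SCD set is SCD \cite[Proposition~7.20]{KMMP}, the sets $U+J(U)$ and $U\cup J(U)$ are not SCD either.

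Our method does not settle the convex versions of these problems, because $B_1$ and $B_2$ contain $K$.
\begin{enumerate}
\item Is the sum of two closed convex hereditarily SCD sets always SCD?
\item Is the union of two such sets always SCD?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKMMS} \textsc{A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i, V.~Shepelska}. \emph{Slicely countably determined Banach spaces}. Trans. Amer. Math. Soc. \textbf{362}, 4871--4900 (2010).

\bibitem{KMMP} \textsc{V.~Kadets, M.~Mart\'in, J.~Mer\'i, A.~P\'erez}. \emph{Spear operators between Banach spaces}. Lecture Notes in Mathematics 2205, Springer (2018); arXiv:1701.02977.

\bibitem{KMRZW} \textsc{V.~Kadets, M.~Mart\'in, A.~Rueda Zoca, D.~Werner}. \emph{Banach spaces with the Daugavet property}. Preliminary version (2025), \url{https://hdl.handle.net/10481/104200}.

\bibitem{KPW} \textsc{V.~Kadets, A.~P\'erez, D.~Werner}. \emph{Operations with slicely countably determined sets}. Funct. Approx. Comment. Math. \textbf{59}, 77--98 (2018). Numbering as in arXiv:1708.05218.

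\bibitem{KS} \textsc{V.~Kadets, V.~Shepelska}. \emph{Sums of SCD sets and their applications to SCD operators and narrow operators}. Cent. Eur. J. Math. \textbf{8}, 129--134 (2010).

\bibitem{KSSW} \textsc{V.~Kadets, R.~Shvidkoy, G.~Sirotkin, D.~Werner}. \emph{Banach spaces with the Daugavet property}. Trans. Amer. Math. Soc. \textbf{352}, 855--873 (2000).

\bibitem{KSW} \textsc{V.~Kadets, R.~Shvidkoy, D.~Werner}. \emph{Narrow operators and rich subspaces of Banach spaces with the Daugavet property}. Studia Math. \textbf{147}, 269--298 (2001).

\bibitem{LP} \textsc{M.~L\~oo, Y.~Perreau}. \emph{A Banach space with an unconditional basis which is not slicely countably determined}. arXiv:2603.12947 (2026).

\bibitem{Sch} \textsc{W.~Schachermayer}. \emph{The sum of two Radon--Nikod\'ym-sets need not be a Radon--Nikod\'ym-set}. Proc. Amer. Math. Soc. \textbf{95}, 51--57 (1985).

\end{thebibliography}

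\end{document}
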